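\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qo}{\mathsf{Q}}
\newcommand{\de}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of nonuniqueness of phase retrieval\\ for three fractional Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carmeli, Heinosaari, Schultz and Toigo that, for any angles $\theta_1,\theta_2,\theta_3$, the fractional Fourier intensities $|F_{\theta_j}\psi|^2$ fail to determine some signal $\psi\in L^2(\R)$ up to a constant phase. Square waves of the three associated quadratures commute when their frequencies are suitably tuned, and the even and odd parts of any common eigenvector have the same three intensities. The argument applies directly to the given angles. Its only analytic ingredients are a change of variable in the integral defining $F_\theta$ and Fej\'er's theorem.
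\end{abstract}

\section{Introduction}

In phase retrieval one tries to recover a complex signal from the moduli of some of its linear transforms \cite{GKR20}. The quantum mechanical version goes back to Pauli \cite{Pauli33}, who asked whether a wave function is fixed by its position and momentum distributions. It is not \cite{Reichenbach44}, and so one may try adding further measurements.

The fractional Fourier transforms $F_\theta$, which interpolate between the identity and the Fourier transform, are an obvious choice. Jaming \cite{Jaming14} showed that two of them suffice for several classes of signals, and suggested that three might suffice for all of $L^2(\R)$. Carmeli, Heinosaari, Schultz and Toigo \cite{CHST15} proved that no three do. They describe the operator system generated by the measurements, use the Stone--von Neumann theorem and a symplectic matrix to move the angles to $0,\pi/4,\pi/2$, and then build a counterexample from Hermite functions. Andreys and Jaming \cite{AJ16}, extending a construction of Janssen \cite{Janssen92}, proved nonuniqueness for finitely many angles with rational cotangents by computing oblique marginals of the Zak transform. Recently, Fang and Hou \cite{FH26} proved it for every finite set of angles, by an infinite sequence of oscillatory corrections. By contrast, two suitable unitary operators of a more general kind do determine every signal up to phase \cite{LOPT26}.

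The aim of this note is to prove the theorem of \cite{CHST15} in a few lines, with no reduction to special angles, no special functions and no iteration. Periodic functions of two quadratures commute if their frequencies satisfy one equation. For three quadratures there are three equations and three frequencies, and a solution always exists. We thus obtain three commuting square waves, and a common eigenvector yields the counterexample.

The ingredients have a history. That periodic functions of position and momentum can commute, and so share eigenvectors, is classical \cite{APP69,BL86,RT89}. Periodic functions of several quadratures have also been tuned to be mutually unbiased \cite{PWTR18} or to anticommute \cite{Sorella26}. Hiding a relative phase between two signals whose transforms have disjoint supports is the idea of \cite{Janssen92,AJ16}, which are the closest to our argument. Pairing a signal with its reflection is central in \cite{FH26}. What we add is the observation that commuting square waves produce such a pair at once, for every triple of angles.

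\section{Quantum mechanical formulation}

Let $\Pi$ be the parity operator on $L^2(\R)$, $[\Pi\psi](x)=\psi(-x)$. The fractional Fourier transform $F_\theta$ \cite{Namias80} is the unitary operator on $L^2(\R)$ given by $F_{k\pi}=\Pi^k$ for $k\in\Z$ and, for $\theta\notin\pi\Z$ and Schwartz functions $\psi$, by
\begin{equation}\label{eq:frft}
[F_\theta\psi](x)=\sqrt{\frac{1-i\cot\theta}{2\pi}}\int_\R \exp\left(i\,\frac{(x^2+y^2)\cos\theta-2xy}{2\sin\theta}\right)\psi(y)\de y .
\end{equation}
One reads off from the kernel that $F_\theta\Pi=\Pi F_\theta=F_{\theta+\pi}$.

A unit vector $\psi$, taken up to a constant phase, represents a pure state. The rotated quadrature observable $\Qo_\theta$ is the measurement whose outcome in this state has the probability density $|F_\theta\psi|^2$. Phase retrieval from these intensities is therefore the following property, named as in \cite{CHST15}.

\begin{definition}
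The observables $\Qo_{\theta_1},\ldots,\Qo_{\theta_n}$ are {\em informationally complete with respect to pure states} if any two unit vectors $\psi,\varphi\in L^2(\R)$ with $|F_{\theta_j}\psi|=|F_{\theta_j}\varphi|$ a.e.\ for all $j$ are proportional.
\end{definition}

\section{Periodic functions of rotated quadratures}

For a bounded Borel function $g$ and $t\in\R$, let $g(tQ_\theta)$ denote the operator defined by
$$
[F_\theta\, g(tQ_\theta)\psi](x)=g(tx)\,[F_\theta\psi](x).
$$
For $g(x)=e^{ix}$ this is the familiar time-frequency shift
\begin{equation}\label{eq:shift}
[e^{itQ_\theta}\psi](y)=e^{it(y+\frac t2\sin\theta)\cos\theta}\,\psi(y+t\sin\theta).
\end{equation}
Indeed, this is clear for $\theta\in\pi\Z$. Otherwise, inserting the right-hand side into \eqref{eq:frft} and replacing $y$ by $y-t\sin\theta$ gives $e^{itx}[F_\theta\psi](x)$. Composing two such shifts in both orders, we get the Weyl relation
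\begin{equation}\label{eq:weyl}
e^{isQ_\theta}e^{itQ_\eta}=e^{ist\sin(\theta-\eta)}\,e^{itQ_\eta}e^{isQ_\theta}.
\end{equation}
It has the following standard consequence.

\begin{proposition}\label{prop:commute}
Let $g$ and $h$ be piecewise continuous and $2\pi$-periodic, and let $s,t\neq0$. If $st\sin(\theta-\eta)\in2\pi\Z$, then $g(sQ_\theta)$ and $h(tQ_\eta)$ commute.
\end{proposition}

\begin{proof}
For trigonometric polynomials this is immediate from \eqref{eq:weyl}. By Fej\'er's theorem \cite[Chapter I]{Katznelson04}, $g$ and $h$ are a.e.\ limits of uniformly bounded sequences of trigonometric polynomials. The corresponding operators are uniformly bounded and converge strongly by dominated convergence, so the limits commute as well.
\end{proof}

\section{Main result}

We apply Proposition \ref{prop:commute} to the square wave $\sigma(x)=\sgn(\sin x)$.

\begin{proposition}\label{prop:main}
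For any $\theta_1,\theta_2,\theta_3\in\R$ there are an even unit vector $\psi_+$ and an odd unit vector $\psi_-$ in $L^2(\R)$ such that
$$
|F_{\theta_j}\psi_+|=|F_{\theta_j}\psi_-|\quad\text{a.e.},\qquad j=1,2,3.
$$
As $\psi_+$ and $\psi_-$ are orthogonal, $\Qo_{\theta_1},\Qo_{\theta_2},\Qo_{\theta_3}$ are not informationally complete with respect to pure states.
\end{proposition}

\begin{proof}
Only the angles modulo $\pi$ matter, and a repeated angle may be replaced by a new one, so let $0\leq\theta_1<\theta_2<\theta_3<\pi$. Put
$$
t_1=c\sin(\theta_3-\theta_2),\qquad t_2=c\sin(\theta_3-\theta_1),\qquad t_3=c\sin(\theta_2-\theta_1),
$$
with $c>0$ chosen so that $t_1t_2t_3=2\pi c$. Then $t_jt_k\sin(\theta_k-\theta_j)=t_1t_2t_3/c=2\pi$ for all $j<k$, and hence the three operators $S_j=\sigma(t_jQ_{\theta_j})$ commute.

Since $S_j^2=I$, they have a common unit eigenvector $f$. Indeed, the eight products $\prod_j(I+\eps_jS_j)$ with $\eps_j=\pm1$ add up to $8I$, so one of them is nonzero, and every $f$ in its range satisfies $S_jf=\eps_jf$ for all $j$.

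This says that $f_j=F_{\theta_j}f$ vanishes a.e.\ outside the set $\{x\mid\sigma(t_jx)=\eps_j\}$. Because $\sigma$ is odd, that set never contains both $x$ and $-x$, so $f_j(x)f_j(-x)=0$ a.e. The even and odd vectors $\psi_\pm=(f\pm\Pi f)/\sqrt2$ therefore satisfy
$$
\big|[F_{\theta_j}\psi_\pm](x)\big|^2=\tfrac12\,|f_j(x)\pm f_j(-x)|^2=\tfrac12\,|f_j(x)|^2+\tfrac12\,|f_j(-x)|^2 .
$$
The right-hand side does not depend on the sign, and its integral is $1$.
\end{proof}

\section{Discussion}

The proof shows slightly more than was stated: all the distinct pure states $(f+z\Pi f)/\sqrt2$ with $|z|=1$ have the same three distributions. They can also be taken in the Schwartz class, like the examples of \cite{CHST15}. To see this, let $w$ be smooth, $2\pi$-periodic, positive where $\sin x>0$ and zero elsewhere, and put $A_j=w(\eps_jt_jQ_{\theta_j})$. By Proposition \ref{prop:commute}, the $A_j$ commute with each other and with the $S_k$. Each $A_j$ maps $L^2(\R)$ into the $\eps_j$-eigenspace of $S_j$ and is injective on that eigenspace, so $A_1A_2A_3f\neq0$. By density, $A_1A_2A_3\varphi\neq0$ for some Schwartz function $\varphi$. Since each $A_j$ preserves the Schwartz class, this vector is a Schwartz common eigenvector and, once normalized, can replace $f$.

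The number three entered only in the choice of frequencies. The same proof works for $n$ angles whenever there are nonzero $t_1,\ldots,t_n$ with
\begin{equation}\label{eq:condition}
t_jt_k\sin(\theta_k-\theta_j)\in2\pi\Z\qquad\text{for all }j,k.
\end{equation}
For instance, suppose that the numbers $\cot\theta_j$ are rational, with common denominator $N\geq1$. For $t_j=\sqrt{2\pi N}/\sin\theta_j$, the expression in \eqref{eq:condition} equals $2\pi N(\cot\theta_j-\cot\theta_k)$. This gives the Main Theorem of \cite{AJ16} without the Zak transform.

On the other hand, for four angles that are distinct modulo $\pi$, condition \eqref{eq:condition} forces the cross ratio
$$
\frac{\sin(\theta_2-\theta_1)\sin(\theta_4-\theta_3)}{\sin(\theta_3-\theta_1)\sin(\theta_4-\theta_2)}
$$
to be rational, as one sees by multiplying its numerator and denominator by $t_1t_2t_3t_4$. Our argument thus does not reach the theorem of Fang and Hou \cite{FH26} on arbitrary finite sets of angles.

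\end{document}
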